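\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\oo}{\otimes}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\begin{document}

\title{Bass' $NK$ groups and Laurent polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a commutative $\Q$-algebra $R$, Corti\~nas, Haesemeyer, Walker and
Weibel expressed $N^2K_n(R)$ in terms of $NK_n(R)$ and $NK_{n-1}(R)$.
We deduce their formula from the Fundamental Theorem of $K$-theory and
the action of Witt vectors on $NK$, by comparing the eigenspaces of a
single automorphism. The isomorphism is natural and explicit.
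\end{abstract}
\maketitle

Bass asked in \cite{Bass73} whether a ring with $K_n(R)=K_n(R[t])$ must
also satisfy $K_n(R)=K_n(R[t_1,t_2])$. Writing $NF(R)$ for the kernel of
the map $F(R[t])\to F(R)$ given by $t\mapsto0$, this asks whether
$NK_n(R)=0$ forces $N^2K_n(R)=0$. For $\Q$-algebras, Corti\~nas,
Haesemeyer, Walker and Weibel showed that the obstruction is exactly
$NK_{n-1}(R)$, and this led them to a counterexample \cite{TK}.

The purpose of this note is to give a short proof of their structure
theorem \cite[Theorem 0.1]{CHWW}. Its statement involves the action of the
ring $W(R)$ of big Witt vectors on the $NK$ groups, which we review in
Section \ref{sec:witt}.

\begin{thm}\label{main}
For every commutative $\Q$-algebra $R$ and every $n\in\Z$, there is a
natural isomorphism of $W(R)$-modules
\[
N^2K_n(R)\ \cong\ \bigl(NK_n(R)\oo t\Q[t]\bigr)\ \oplus\
\bigl(NK_{n-1}(R)\oo\Omega^1_{\Q[t]}\bigr).
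\]
For each $p\ge1$, the conditions below are equivalent:
\begin{enumerate}
\item[a)] $K_n(R)=K_n(R[t_1,\dots,t_p])$;
\item[b)] $NK_n(R)=0$ and $K_{n-1}(R)=K_{n-1}(R[t_1,\dots,t_{p-1}])$;
\item[c)] $NK_q(R)=0$ whenever $n-p<q\le n$.
\end{enumerate}
In particular, each of the conditions $K_n(R)=K_n(R[t_1,t_2])$ and
$N^2K_n(R)=0$ is equivalent to $NK_n(R)=NK_{n-1}(R)=0$.
\end{thm}

We let $W(R)$ act on the two tensor products through their first factors.
One can also let it act through the grading by powers of $t$, as in
\cite{DW} and \cite{CHWW}. The resulting modules are isomorphic
(Corollary \ref{cor:swap}), so the theorem holds with either convention.

We know of two earlier approaches. The proof in \cite{CHWW} computes
$NK_*$ from Hochschild homology and its $cdh$-fibrant replacement, and then
applies the K\"unneth formula. It depends on \cite[Theorem 1.6]{CHW}, and
through it on resolution of singularities and on Corti\~nas' theorem on the
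obstruction to excision \cite{KABI}. The second approach is due to Davis
\cite{Davis}, who computed $K_*(R[\Z^p])$ from Quinn's proof \cite{Quinn}
of the Farrell--Jones conjecture for $\Z^p$, which uses controlled
topology. Starting from that computation, Haesemeyer and Weibel
\cite[\S7]{HW} obtained a formula for the group $N^pK_n(R)$ that is valid
for all rings.

Our proof uses just two results: the Witt vector action needed to state the
theorem, and the Fundamental Theorem. The latter writes
$NK_n(R[y,y^{-1}])$ as the sum of $NK_n(R)\oplus NK_{n-1}(R)$ and two copies
of $N^2K_n(R)$. The automorphism $y\mapsto2y$ has the single eigenvalue $1$
on the first summand, and eigenvalues $2^b$ with $b>0$, respectively $b<0$,
on the other two. But $NK_n(R[y,y^{-1}])$ is a module over $R[y,y^{-1}]$,
and multiplication by the unit $y$ doubles eigenvalues. Hence all the
generalized eigenspaces for the powers of $2$ are isomorphic, which is the
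formula.

The ingredients are not new. The module structure is due to Bloch,
Stienstra and Weibel, and its decomposition into eigenspaces of homotheties
is a standard tool; see \cite{W87,DW,Gub}. Locating $NK_{n-1}(R)$ inside
$NK_n(R[y,y^{-1}])$ is how Vorst \cite{Vorst} showed that $K_n$-regularity
implies $K_{n-1}$-regularity, and Laurent rings are also the setting of
\cite{Davis,HW}. The last step is the familiar fact that a graded module
over a Laurent ring is determined by its part of degree $0$. To our
knowledge, these facts have not previously been combined to prove
Theorem \ref{main}. The method needs $\Q\subset R$, and it does not reprove
the separate description of $NK_n(R)$ by $cdh$-cohomology in
\cite[Theorem 0.4]{CHWW}.

Section \ref{sec:witt} recalls the module structure.
Section \ref{sec:laurent} proves the formula for $N^2K_n$, and
Section \ref{sec:iterate} iterates it to finish the proof of
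Theorem \ref{main}. The remaining two sections are complements.
Section \ref{sec:typical} compares the two conventions for the action of
$W(R)$, and Section \ref{sec:schemes} extends the result to schemes.

\subsection*{Notation}
Rings are commutative $\Q$-algebras, not necessarily noetherian, and
unadorned tensor products are over $\Q$. We use nonconnective $K$-theory.
For $v\in K_{n-1}(A)$ and a unit $s$ of $A$, the product of $v$ with
$s\in K_1(A)$ is written $\{v,s\}\in K_n(A)$. We use the same name for a
class and for its image under an inclusion of rings.

The polynomial variable in $NK_n(A)$ is called $x$, so that
$NK_n(A)\subset K_n(A[x])$. Thus $N^2K_n(R)$ is the subgroup of
$K_n(R[x,y])$ killed by both $x\mapsto0$ and $y\mapsto0$. We give it the
$W(R)$-module structure it has as a subgroup of $NK_n(R[y])$. Using the
variable $y$ instead gives an isomorphic module, by symmetry.

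\section{Witt vectors and homotheties}\label{sec:witt}

The additive group of $W(A)$ is $1+TA[[T]]$, and we set $[r]=1-rT$ for
$r\in A$. A $W(A)$-module is \emph{continuous} if each of its elements is
killed by the ideal $1+T^{N}A[[T]]$ for some $N$.

\begin{thm}[\cite{Bloch,Stienstra,W81,W87}]\label{thm:witt}
Each $NK_n(A)$ is a continuous $W(A)$-module, on which $[r]$ acts as the
homothety induced by $x\mapsto rx$.
\end{thm}

Because $\Q\subset A$, the ghost map is a natural ring isomorphism
$W(A)\cong\prod_{a\ge1}A$. It sends $[r]$ to $(r,r^2,r^3,\dots)$, and it
sends $1+T^NA[[T]]$ onto $\prod_{a\ge N}A$. So a continuous $W(A)$-module is
the same thing as a graded $A$-module $P=\bigoplus_{a\ge1}P_a$, with $W(A)$
acting on $P_a$ through the $a$th ghost component. We call $a$ the
\emph{weight}, and we write $r\cdot m$ for the $A$-module structure. Thus
\begin{equation}\label{eq:weight}
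[r]m=r^a\cdot m\qquad(m\in P_a).
\end{equation}
In particular $P$ is a $\Q$-vector space, and $P_a$ is the eigenspace of
$[2]$ for the eigenvalue $2^a$.

Conversely, the operators $[r]$ determine the module structure. By the
Vandermonde determinant, the polynomials $(z+j)^a$ with $0\le j\le a$ form a
basis of the rational polynomials of degree at most $a$. Write
$z=\sum_jc_{aj}(z+j)^a$ with $c_{aj}\in\Q$. Then
\begin{equation}\label{eq:polar}
r\cdot m=\sum\nolimits_jc_{aj}\,[r+j]m\qquad(m\in P_a).
\end{equation}

\begin{lem}\label{lem:linear}
An additive map between continuous $W(A)$-modules is $W(A)$-linear if it
commutes with every $[r]$. In particular, for a ring map $f\colon A\to B$,
the map $f_*\colon NK_n(A)\to NK_n(B)$ is $W(A)$-linear, and
$f_*(r\cdot m)=f(r)\cdot f_*(m)$.
\end{lem}

\begin{proof}
Such a map preserves weights because it commutes with $[2]$, and it is
$A$-linear by \eqref{eq:polar}. This applies to $f_*$ since
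$f_*[r]=[f(r)]f_*$.
\end{proof}

\section{$NK$ of a Laurent polynomial ring}\label{sec:laurent}

We need the Fundamental Theorem in the following form; see
\cite[V.8.2]{Kbook} or \cite[6.6]{TT}.

\begin{thm}[Bass, Quillen]\label{thm:FT}
For every ring $B$ and every $n\in\Z$, the natural map
\[
K_n(B)\oplus K_{n-1}(B)\oplus NK_n(B)\oplus NK_n(B)
\longrightarrow K_n(B[y,y^{-1}])
\]
is an isomorphism. Its four components are induced by the inclusion of $B$,
by $v\mapsto\{v,y\}$, and by sending the polynomial variable to $y$ and to
$y^{-1}$.
\end{thm}

Set $M=NK_n(R[y,y^{-1}])$. Applying Theorem \ref{thm:FT} to $B=R[x]$ and to
$B=R$, and taking the kernel of $x\mapsto0$, we get
\begin{equation}\label{eq:M}
M=M^0\oplus M^+\oplus M^-,\qquad M^0=NK_n(R)\oplus\{NK_{n-1}(R),y\}.
\end{equation}
Here $v\mapsto\{v,y\}$ is injective, and $M^{\pm}$ is the isomorphic image
of $N^2K_n(R)$ under $y\mapsto y^{\pm1}$. We identify $N^2K_n(R)$ with
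$M^+$. By Section \ref{sec:witt}, $M$ is an $R[y,y^{-1}]$-module, so the
following formulas make sense.

\begin{thm}\label{thm:N2}
The formulas
\[
\Phi(u\oo t^b)=y^b\cdot u,\qquad
\Phi(v\oo t^{b-1}dt)=y^b\cdot\{v,y\}\qquad(b\ge1)
\]
define a $W(R)$-linear isomorphism, natural in $R$,
\[
\Phi\colon\bigl(NK_n(R)\oo t\Q[t]\bigr)\oplus
\bigl(NK_{n-1}(R)\oo\Omega^1_{\Q[t]}\bigr)
\longrightarrow M^+=N^2K_n(R).
\]
\end{thm}

\begin{proof}
Let $\theta$ be the automorphism of $M$ induced by $y\mapsto2y$. We examine
it on each summand of \eqref{eq:M}.

The summands $M^+$ and $M^-$ are copies of $N^2K_n(R)$, which we may regard
as a subspace of $NK_n(R[x])$ with polynomial variable $y$. On these two
copies $\theta$ acts as the homotheties $[2]$ and $[1/2]$ in that variable.
By \eqref{eq:weight}, $\theta$ is therefore diagonalizable on $M^{\pm}$,
with eigenvalues among the $2^{\pm b}$, $b\ge1$.

On $M^0$ we have $(\theta-1)^2=0$. Indeed, $\theta$ fixes $NK_n(R)$, and
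for $v\in NK_{n-1}(R)$ we have
$(\theta-1)\{v,y\}=\{v,2\}\in NK_n(R)$.

Setting $E_b=\ker(\theta-2^b)^2\subset M$, we conclude that
\[
M^0=E_0\qquad\text{and}\qquad M^+=\bigoplus\nolimits_{b\ge1}E_b.
\]
By Lemma \ref{lem:linear},
$\theta(y^b\cdot m)=2^by^b\cdot\theta(m)$, and so
\[
(\theta-2^b)(y^b\cdot m)=2^by^b\cdot(\theta-1)m\qquad(m\in M).
\]
Since $y$ is a unit, multiplication by $y^b$ maps $E_0$ isomorphically onto
$E_b$. Hence $M^+=\bigoplus_{b\ge1}y^b\cdot M^0$, which says that $\Phi$ is
an isomorphism onto $M^+$.

The inclusions of $NK_n(R)$ and $N^2K_n(R)$ in $M$, the map
$v\mapsto\{v,y\}$, and multiplication by $y^b$ all commute with $[r]$ for
$r\in R$, and all are natural in $R$. So $\Phi$ is natural, and it is
$W(R)$-linear by Lemma \ref{lem:linear}.
\end{proof}

\begin{ex}
Suppose that $\varepsilon\in R$ and $\varepsilon^2=0$. The unit
$1+\varepsilon x^a$ defines a class of weight $a$ in $NK_1(R)$. By
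\eqref{eq:polar}, $\Phi$ sends $(1+\varepsilon x^a)\oo t^b$ to the class of
$1+\varepsilon x^ay^b$.
\end{ex}

\begin{rem}
Theorem \ref{thm:witt} is sometimes stated only for $n\ge1$. The other
degrees follow by descending induction. Indeed, \eqref{eq:M} identifies
$NK_{n-1}(A)$ with a $\Q$-subspace of $NK_n(A[y,y^{-1}])$, compatibly with
the $[r]$ for $r\in A$. This subspace is graded because it is stable under
$[2]$, and it is an $A$-submodule by \eqref{eq:polar}.
\end{rem}

\section{The groups $N^pK_n(R)$}\label{sec:iterate}

\begin{cor}\label{cor:Np}
For all $p\ge0$ there is a natural isomorphism
\[
N^{p+1}K_n(R)\cong\bigoplus_{j=0}^p
\Bigl(NK_{n-j}(R)\oo(t\Q[t])^{\oo(p-j)}\oo
(\Omega^1_{\Q[t]})^{\oo j}\Bigr)^{\oplus\binom pj}.
\]
\end{cor}

\begin{proof}
The case $p=0$ is trivial. For $p\ge1$, the naturality of $\Phi$ allows us
to apply $N^{p-1}$ to it, giving
\[
N^{p+1}K_n(R)\cong\bigl(N^pK_n(R)\oo t\Q[t]\bigr)\oplus
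\bigl(N^pK_{n-1}(R)\oo\Omega^1_{\Q[t]}\bigr).
\]
Now use induction on $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The isomorphism is Theorem \ref{thm:N2}. Iterating the splitting
$F(R[t])=F(R)\oplus NF(R)$ gives
\[
K_n(R[t_1,\dots,t_p])\cong K_n(R)\oplus
\bigoplus\nolimits_{j=1}^pN^jK_n(R)^{\oplus\binom pj}.
\]
So (a) holds exactly when $N^jK_n(R)=0$ for $1\le j\le p$. By Corollary
\ref{cor:Np}, $N^jK_n(R)=0$ exactly when $NK_q(R)=0$ for $n-j<q\le n$. This
shows that (a) and (c) are equivalent. The same equivalence for the pair
$(n-1,p-1)$, which is trivial if $p=1$, shows that (b) and (c) are
equivalent. The last assertion follows from the case $p=2$ and the formula
for $N^2K_n$.
\end{proof}

\section{Typical pieces}\label{sec:typical}

The weight $1$ summand $NK_n(R)_1$ is called the \emph{typical piece} of
$NK_n(R)$. The following lemma is a standard consequence of the relations
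among the Cartier operators (see \cite{Stienstra,DW}). We include a proof
for completeness.

\begin{lem}\label{lem:V}
For each $a\ge1$, the map $V$ induced by $x\mapsto x^a$ restricts to an
isomorphism of $R$-modules $NK_n(R)_1\to NK_n(R)_a$.
\end{lem}

\begin{proof}
We work in $K_n(R[x])\oo_\Z\Q=(K_n(R)\oo_\Z\Q)\oplus NK_n(R)$, giving the
first summand weight $0$. Since $[r]V=V[r^a]$, the map $V$ multiplies
weights by $a$, and $r^a\cdot Vu=V(r^a\cdot u)$ for $u$ of weight $1$. The
$a$th powers span $R$ over $\Q$, so $V$ is $R$-linear on $NK_n(R)_1$.

Let $F$ be the transfer along $x\mapsto x^a$. Then $FV=a$, so $V$ is
injective. For surjectivity it suffices to show that $VFu=au$ when $u$ has
weight $a$. We may check this over $R'=R\oo\Q(\mu_a)$, because extension of
scalars to $R'$ commutes with $V$ and $F$, preserves weights, and is
rationally injective by a transfer argument. Over $R'$, the map $VF$ is
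given by the bimodule
\[
R'[x]\oo_{R'[x^a]}R'[x]=R'[x,x']\Big/\prod\nolimits_{\zeta\in\mu_a}(x'-\zeta x),
\]
which has a filtration with quotients $R'[x,x']/(x'-\zeta x)$. By
additivity $VF=\sum_\zeta[\zeta]$, and by \eqref{eq:weight} this is
multiplication by $a$ in weight $a$.
\end{proof}

Grade $t\Q[t]$ and $\Omega^1_{\Q[t]}$ by placing $t^b$ and $t^{b-1}dt$ in
degree $b$, and let $G$ denote either space. For any $R$-module $P$, the
group $P\oo G$ is a graded $R$-module, and hence a continuous
$W(R)$-module. Taking $P=NK_n(R)$ gives the second convention mentioned
after Theorem \ref{main}.

\begin{cor}\label{cor:swap}
The two $W(R)$-module structures on $NK_n(R)\oo G$ are naturally
isomorphic.
\end{cor}

\begin{proof}
By Lemma \ref{lem:V}, the underlying $R$-module is
$\bigoplus_{a,b\ge1}NK_n(R)_1$. The summand indexed by $(a,b)$ has weight
$a$ in one structure and weight $b$ in the other. Interchanging $a$ and $b$
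gives the isomorphism.
\end{proof}

\section{Schemes}\label{sec:schemes}

The formula is also proved in \cite[Theorem 4.2]{CHWW} for separated
schemes essentially of finite type over a field of characteristic $0$.
Since $\Phi$ is built from homotheties, this case follows from the affine
one.

\begin{thm}
Let $X$ be a quasi-compact separated scheme over $\Q$. There is a natural
isomorphism
\[
\Phi_X\colon\bigl(NK_n(X)\oo t\Q[t]\bigr)\oplus
\bigl(NK_{n-1}(X)\oo\Omega^1_{\Q[t]}\bigr)\longrightarrow N^2K_n(X)
\]
commuting with the homotheties $[r]$ for all $r\in\Gamma(X,\cO_X)$.
Corollary \ref{cor:Np} and the equivalences in Theorem \ref{main} hold for
$X$.
\end{thm}

\begin{proof}
By \cite[6.6 and 8.1]{TT}, Theorem \ref{thm:FT} holds for such schemes, and
a cover by two quasi-compact open sets gives a long exact Mayer--Vietoris
sequence in $K$-theory. Passing to summands gives such sequences for $NK_*$
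and $N^2K_*$, compatible with homotheties. If $X$ is covered by $k>1$
affine open sets, then $X=U\cup U'$ where $U$, $U'$ and $U\cap U'$ are each
covered by fewer than $k$. We use induction on $k$ twice.

First, the Mayer--Vietoris sequence shows that $NK_n(X)$ is uniquely
divisible, and that each of its elements is killed by a product of
operators $[2]-2^a$ with $a\ge1$. So $NK_n(X)$ is the direct sum of the
generalized eigenspaces $NK_n(X)_a$ of $[2]$. The same is true of
$M=NK_n(X\times\Gm)$.

Next, define $y^b\cdot m$ for $m\in M_a$ by the right side of
\eqref{eq:polar}, with $r=y^b$. Define $\Phi_X$ by the formulas of Theorem
\ref{thm:N2}, followed by the projection $M\to M^+=N^2K_n(X)$ from
\eqref{eq:M}. For affine $X$ this is the isomorphism $\Phi$. The
homotheties, the weight decompositions and the maps in \eqref{eq:M} are
natural in $X$ and commute with the $[r]$. They also commute with the
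Mayer--Vietoris boundary maps, up to a sign in the case of
$v\mapsto\{v,y\}$. Hence so does $\Phi_X$, on each of the two summands of
its source. By induction and the five lemma, $\Phi_X$ is an isomorphism.
The arguments of Section \ref{sec:iterate} now apply unchanged.
\end{proof}

By Lemma \ref{lem:linear}, $\Phi_X$ is also linear for the continuous
$W(\Gamma(X,\cO_X))$-module structures considered in \cite{CHWW}, since
$[r]$ acts in them as the homothety.

\begin{thebibliography}{99}

\bibitem{Bass73}
H.~Bass, \emph{Some problems in ``classical'' algebraic $K$-theory},
Algebraic $K$-theory II, Lecture Notes in Math. 342, Springer, 1973, 3--73.

\bibitem{Bloch}
S.~Bloch, \emph{Algebraic $K$-theory and crystalline cohomology},
Publ. Math. IH\'ES 47 (1977), 187--268.

\bibitem{KABI}
G.~Corti\~nas, \emph{The obstruction to excision in $K$-theory and in
cyclic homology}, Invent. Math. 164 (2006), 143--173.

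\bibitem{CHWW}
G.~Corti\~nas, C.~Haesemeyer, M.~E. Walker and C.~Weibel,
\emph{Bass' $NK$ groups and $cdh$-fibrant Hochschild homology},
Invent. Math. 181 (2010), 421--448; arXiv:0802.1928.

\bibitem{TK}
G.~Corti\~nas, C.~Haesemeyer, M.~E. Walker and C.~Weibel,
\emph{A negative answer to a question of Bass},
Proc. Amer. Math. Soc. 139 (2011), 1187--1200.

\bibitem{CHW}
G.~Corti\~nas, C.~Haesemeyer and C.~Weibel,
\emph{$K$-regularity, $cdh$-fibrant Hochschild homology, and a conjecture
of Vorst}, J. Amer. Math. Soc. 21 (2008), 547--561.

\bibitem{Davis}
J.~F. Davis, \emph{Some remarks on Nil groups in algebraic $K$-theory},
arXiv:0803.1641.

\bibitem{DW}
B.~Dayton and C.~Weibel, \emph{Module structures on the Hochschild and
cyclic homology of graded rings}, Algebraic $K$-theory and algebraic
topology, NATO ASI Ser. C 407, Kluwer, 1993, 63--90.

\bibitem{Gub}
J.~Gubeladze, \emph{The nilpotence conjecture in $K$-theory of toric
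varieties}, Invent. Math. 160 (2005), 173--216.

\bibitem{HW}
C.~Haesemeyer and C.~Weibel, \emph{Module structure of the $K$-theory of
polynomial-like rings}, arXiv:2209.04029.

\bibitem{Quinn}
F.~Quinn, \emph{Algebraic $K$-theory over virtually abelian groups},
J. Pure Appl. Algebra 216 (2012), 170--183.

\bibitem{Stienstra}
J.~Stienstra, \emph{Operations in the higher $K$-theory of endomorphisms},
Current trends in algebraic topology, CMS Conf. Proc. 2, Amer. Math. Soc.,
1982, 59--115.

\bibitem{TT}
R.~W. Thomason and T.~Trobaugh, \emph{Higher algebraic $K$-theory of
schemes and of derived categories}, The Grothendieck Festschrift III,
Progr. Math. 88, Birkh\"auser, 1990, 247--435.

\bibitem{Vorst}
T.~Vorst, \emph{Localization of the $K$-theory of polynomial extensions},
Math. Ann. 244 (1979), 33--53.

\bibitem{W81}
C.~Weibel, \emph{Mayer--Vietoris sequences and module structures on
$NK_*$}, Lecture Notes in Math. 854, Springer, 1981, 466--493.

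\bibitem{W87}
C.~Weibel, \emph{Module structures on the $K$-theory of graded rings},
J. Algebra 105 (1987), 465--483.

\bibitem{Kbook}
C.~Weibel, \emph{The $K$-book}, Grad. Stud. Math. 145, Amer. Math. Soc.,
2013.

\end{thebibliography}

\end{document}
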